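\documentclass{amsart}
\usepackage{amssymb,array,tikz}
\usepackage[colorlinks,citecolor=blue,linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fF}{\mathfrak F}
\newcommand{\ch}{\mathfrak C}
\newcommand{\oT}{\overline T}
\newcommand{\oN}{\overline N}
\newcommand{\oL}{\overline\Lambda}
\newcommand{\fen}{F_{\mathrm{En},2}}
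\newcommand{\ofen}{\overline F_{\mathrm{En},2}}
\newcommand{\fhyp}{F_{(2,2,0)}}
\newcommand{\ofhyp}{\overline F_{(2,2,0)}}
\newcommand{\cox}{\mathrm{cox}}
\newcommand{\ram}{\mathrm{ram}}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\sg}{\,\mathord{-}\,}
\newcommand{\db}{\,\mathord{=}\,}
\newcommand{\tk}{\,\mathord{\overset{\infty}{-}}\,}
\DeclareMathOperator{\Spec}{Spec}

\title[Enriques moduli via canonical covers]{Compact moduli of degree 2
  Enriques surfaces via canonical covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the theorem of Alexeev, Engel, Garza and
  Schaffler that the normalized stable pair compactification of the
  moduli of degree~$2$ Enriques surfaces is semitoroidal, for five
  explicit semifans. Like the original proof, it starts from the known
  result for hyperelliptic K3 surfaces of degree~$4$. The passage to
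  Enriques surfaces uses a canonical cover and the lattice $E_8$
  modulo~$2$, and no models of degenerations are constructed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

An Enriques surface $Z$ remembers its K3 cover, which is
$\Spec(\cO_Z\oplus\omega_Z)$. The same formula holds for stable
limits. This makes it possible to compare compact moduli of Enriques
and K3 surfaces without knowing what the limits look like.

Let $\fen$ be the period space of Enriques surfaces with a numerical
polarization $[\cL]$ of degree~$2$. Sterk \cite{Ste91} showed that its
Baily--Borel compactification has five $0$-cusps, numbered
$1,\dots,5$, and nine $1$-cusps. A $1$-cusp is labeled by the
$0$-cusps adjacent to it. The system $|\cL^{\otimes2}|$ defines a
double cover, with an ample ramification divisor $R_Z$. For
$0<\epsilon\ll1$, let $\ofen$ be the closure of the locus of pairs
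$(Z,\epsilon R_Z)$ in the coarse moduli space of KSBA stable pairs. We
give a new proof of the main theorem of Alexeev, Engel, Garza and
Schaffler \cite{AEGS}.

\begin{theorem}\label{thm:main}
  Let $\fF^k_\cox$ and $\fF^k$, $k=1,\dots,5$, be the Coxeter fans and
  the generalized Coxeter semifans of the diagrams in
  Table~\ref{tab:folded}.
  \begin{enumerate}
  \item The normalization of $\ofen$ is the semitoroidal
    compactification $\ofen^\fF$ for $\fF=\{\fF^k\}$. The toroidal
    compactification $\ofen^\cox$ for $\{\fF^k_\cox\}$ dominates it.
  \item $\ofen^\fF$ is toroidal over the $0$-cusps $2$, $4$, over the
    $1$-cusps adjacent to these, and over the $1$-cusp $35$. It is
    toroidal over no other cusp.
  \end{enumerate}
\end{theorem}

The K3 covers lie in the moduli space $\fhyp$ of hyperelliptic K3
surfaces of degree~$4$, whose stable pair compactification was
determined by Alexeev and Engel \cite{AE22}. The plan of restricting
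their semifans and describing the result by folding Coxeter diagrams
is due to \cite{AEGS}, as are the five foldings. The folded diagrams
go back to Sterk. We keep this plan and simplify its three steps.

The main step is to show that no moduli are lost when a stable K3 pair
is divided by its Enriques involution. In \cite[Secs.~4, 5]{AEGS} this
is done by building integral-affine spheres with two involutions at
each cusp, then equivariant Kulikov models and their dlt quotients,
and finally comparing numbers of double curves. All of this is
replaced by Proposition~\ref{prop:cover}, which says that the K3 limit
is the canonical cover of the Enriques limit. The closest precedent is
\cite[Sec.~4]{AEH21}, where cyclic covers branched in the polarizing
divisor recover stable K3 pairs from their quotients.

The second step is to find the involution at each $0$-cusp. In
\cite[Sec.~3]{AEGS} five candidates are exhibited, their fixed
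lattices are computed, and they are lifted to the period lattice. A
second argument there writes any candidate as a diagram symmetry times
commuting reflections, and ends with a computer search. We borrow this
factorization, but start from the isotropic vector of the cusp. Its
class modulo~$2$ determines both factors, so that no fixed lattices,
lifts or computer checks are needed. The third step is to locate the
toroidal cusps. In place of a list of all maximal parabolic
subdiagrams, we examine two null vectors.

No result of \cite{AEGS} is used. Apart from general theory, we quote
two results that are also inputs to \cite{AEGS}: Sterk's count of the
cusps, and the K3 theorem, stated below as Theorem~\ref{thm:k3}. The
latter is a substantial result, proved with integral-affine geometry,
and we do not reprove it. We need only its statement, whereas
\cite{AEGS} also uses the models built in its proof. The descriptions
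of dlt models and boundary surfaces in \cite{AEGS} are not part of
Theorem~\ref{thm:main}, and our argument does not recover them.

Section~\ref{sec:setup} fixes the notation and recalls the general
theory. Section~\ref{sec:cusps} finds the five involutions and the
restricted semifans. Section~\ref{sec:covers} treats canonical covers,
and Section~\ref{sec:ksba} completes the proof. The base field
is~$\bC$, and root lattices are negative definite.

\section{General setup}
\label{sec:setup}

\subsection{Horikawa's model}
\label{sec:horikawa}

Let $\cH\subset\bC^{13}$ be the open set of polynomials $f(x,y)$ of
bidegree $(4,4)$, invariant under $(x,y)\mapsto(-x,-y)$, whose zero
curve in $\bP^1\times\bP^1$ is smooth and avoids the four fixed
points. The double cover $X=\{z^2+f=0\}$ is a K3 surface. Let $R$ be
its ramification curve and $h$ the pullback of $\cO(1,1)$. The
involution $\iota(x,y,z)=(-x,-y,-z)$ is free and acts by $-1$ on
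$H^0(\omega_X)$. So $Z=X/\iota$ is an Enriques surface, $h$ descends
to a numerical polarization $[\cL]$ of degree~$2$, and $R_Z=R/\iota$.

A general $(Z,[\cL])$ arises in this way \cite{Hor78,Cos83}. Since
$R_Z\equiv2\cL$, the class $[\cL]$ and the divisor $R_Z$ determine
each other.

\subsection{Period domains}
\label{sec:periods}

One can identify $H^2(X,\bZ)$ with $U\oplus(U\oplus E_8)^2$ so that
$\iota^*(v,a,b)=(-v,b,a)$ and the two rulings span the diagonal
$U(2)$ of the last two copies of $U$, see \cite{Hor78,Ste91}. Let $T$
be the orthogonal complement of the rulings and $I=-\iota^*|_T$. After
a sign change on the last summand,
\[
  T=U\oplus U(2)\oplus E_8\oplus E_8,\qquad
  I(u,u',y,y')=(u,u',y',y).
\]
Put $[y]=(0,0,y,-y)$. The $(+1)$- and $(-1)$-eigenlattices of $I$ are
\[
  N=\{(u,u',x,x)\}\simeq U\oplus U(2)\oplus E_8(2),\qquad
  M=\{[y]\}\simeq E_8(2).
\]
Note that $(1-I)T=(1-I)T^*=M$.

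The isometries of $H^2(X,\bZ)$ that commute with $\iota^*$ and fix $h$
induce a subgroup $\Gamma\subset O(N)$ of finite index. They permute
the two rulings, which are the only invariant isotropic vectors having
product $2$ with $h$. Therefore
\begin{equation}\label{eq:extend}
  \text{every element of $\Gamma$ extends to an isometry of $T$
    commuting with $I$.}
\end{equation}

Let $\bD(N)\subset\bD(T)$ be the type IV domains. Groups are tacitly
replaced by the subgroups preserving these domains. Put
\[
  \fen=\bD(N)/\Gamma,\qquad \fhyp=\bD(T)/O(T).
\]
The coarse moduli space of pairs $(Z,[\cL])$ is Zariski open in $\fen$
\cite{Ste91}. By \eqref{eq:extend} there is a map
$j\colon\fen\to\fhyp$. It sends the period of $Z$ to that of $X$.

\subsection{KSBA stable pairs}
\label{sec:stable-pairs}

We use the following facts from \cite{Kol23}. Stable pairs with fixed
numerical invariants have a projective coarse moduli space, and each
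has a finite automorphism group. The underlying surface is connected,
reduced, $S_2$, and Gorenstein outside a finite set.

Let $(C,0)$ be a smooth pointed curve and $C^*=C\setminus0$. A
\emph{stable extension} of a family of smooth stable pairs over $C^*$
is a flat projective extension $(\cX,\epsilon\cR)\to C$ such that
$\cX$ is normal, $(\cX,X_0+\epsilon\cR)$ is log canonical, and
$K_\cX+\epsilon\cR$ is relatively ample. It exists after a finite base
change and is unique. Its central fiber is the limit in the moduli
space.

\subsection{Semifans}
\label{sec:semifans}

We recall Looijenga's construction \cite[Secs.~4, 6]{Loo03}, in the
language of \cite{AE23}. Let $\Lambda$ be a lattice of signature
$(2,n)$ and $G\subset O(\Lambda)$ a subgroup of finite index. For a
primitive isotropic $e\in\Lambda$ put $\oL=e^\perp/e$. Let
$\cC\subset\oL_\bR$ be the positive cone and $\cC^+$ its union with
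the rational isotropic rays on its boundary.

A \emph{semifan} gives, $G$-equivariantly for all $e$, a face-to-face
decomposition of $\cC^+$ into convex cones which induces a finite
rational fan on each rational polyhedral subcone. There is one further
condition. Let $\Pi\ni e$ be a primitive isotropic plane and
$\delta\in\cC^+$ the generator of $\Pi/e$. The cones containing
$\delta$ project to a periodic tiling of the affine space
\begin{equation}\label{eq:affine}
  \{v\in\oL_\bR/\bR\delta\mid v\cdot\delta=1\}.
\end{equation}
Every tile is the sum of a polytope and one fixed subspace
$H_\Pi\subset(\Pi^\perp/\Pi)_\bR$. The condition is that $H_\Pi$ does
not depend on $e\in\Pi$. A semifan with finitely generated cones is a
\emph{fan}.

Each cone $\sigma$ has a \emph{support space}
$V_\sigma\subset\Lambda_\bC$. If $\sigma$ meets $\cC$, it is the
preimage in $e^\perp_\bC$ of the span of $\sigma$. The ray through
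$\delta$ is identified with $\Pi$, and its support space is the
preimage of $H_\Pi\otimes\bC$ in $\Pi^\perp_\bC$. Finally $V_0=0$. Let
$\bD_\sigma$ be the image of $\bD(\Lambda)$ in
$\bP(\Lambda_\bC/V_\sigma)$. We need three facts.
\begin{enumerate}
\item[(S1)] The semitoroidal compactification is a normal compact
  analytic space with underlying set $(\coprod_\sigma\bD_\sigma)/G$.
  For a fan it is the toroidal compactification of \cite{AMRT}.
\item[(S2)] A refinement of semifans induces a morphism, given on the
  sets $\bD_\sigma$ by the linear projections.
\item[(S3)] Given a fan for $T$ and its restriction to $N$, the map
  $j$ extends to a morphism of the toroidal compactifications, given on
  the sets $\bD_\sigma$ by the inclusion $N\subset T$.
\end{enumerate}
Fact (S3) is the functoriality of toroidal compactifications
\cite{Har89}; in the toric charts the map is a toric morphism. One
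applies it to $\ker(\Gamma\to O(N^*/N))$, which embeds in $O(T)$, and
then divides by the finite quotient group.

The compactification is \emph{toroidal over a cusp} if it agrees with
a toroidal one over a neighborhood of that cusp. This holds at a
$0$-cusp whose cones are finitely generated. It holds at a $1$-cusp
$\Pi$ if and only if $H_\Pi=0$, since otherwise the preimage of the
cusp is not a divisor.

\begin{definition}[\cite{AET23}]
  Let $W$ be a reflection group of $\oL$ with a rational polyhedral
  chamber $\ch=\{v\in\cC^+\mid\alpha_i\cdot v\ge0\}$. The translates of
  $\ch$ and their faces form the \emph{Coxeter fan}. Declare some of
  the simple roots $\alpha_i$ \emph{irrelevant}, let $W_\irr$ be
  generated by their reflections, and put $\ch_\gen=W_\irr\ch$. The
  $W$-translates of $\ch_\gen$ and their faces form the
  \emph{generalized Coxeter semifan}.
\end{definition}

The group $W_\irr$ takes a relevant simple root to positive roots, so
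\begin{equation}\label{eq:relevant}
  \alpha_i\cdot v\ge0\quad
  \text{for all relevant $\alpha_i$ and all $v\in\ch_\gen$.}
\end{equation}

\section{Cusps and Coxeter diagrams}
\label{sec:cusps}

\subsection{The cusps of $\fhyp$}
\label{sec:k3}

Let $e\in T$ be primitive isotropic. The roots of $\oT=e^\perp/e$ are
the $(-2)$-vectors, called \emph{white}, and the $(-4)$-vectors lying
in $2\oT^*$, called \emph{black}. Let $w_\alpha$ be the reflection in
a root $\alpha$, and $W$ the group generated by all of them. In
Coxeter diagrams we write $a\sg b$, $a\db b$, $a\tk b$ when the walls
meet at the angle $\pi/3$, $\pi/4$, $0$. Vertices that are not joined
are orthogonal. There are two cases \cite{Vin75,AE22}.

If $e\in2T^*$ then $\oT\simeq U\oplus E_8^2$. The simple roots
$\alpha_1,\dots,\alpha_{19}$ are white, and the diagram is
\[
  2\sg3\sg\cdots\sg18,\qquad 1\sg4,\qquad 16\sg19.
\]
The irrelevant roots are $\alpha_1$ and $\alpha_{19}$.

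\begin{figure}[htbp]
  \centering
  \begin{tikzpicture}[scale=1,
    wh/.style={circle,draw,fill=white,inner sep=0pt,minimum size=12pt,font=\tiny},
    bl/.style={circle,draw,fill=black,text=white,inner sep=0pt,minimum size=12pt,font=\tiny}]
    \foreach \n/\x/\y in {0/0/0,1/1/0,2/2/0,3/3/0,4/4/0,5/4/1,6/4/2,7/4/3,8/4/4,9/3/4,10/2/4,11/1/4,12/0/4,13/0/3,14/0/2,15/0/1,16/0.7/0.7,17/3.3/0.7,18/3.3/3.3,19/0.7/3.3}
      \node[wh] (v\n) at (\x,\y) {\n};
    \node[bl] (v20) at (1.4,1.4) {20};
    \node[bl] (v21) at (2.6,1.4) {21};
    \foreach \n/\m in {0/1,1/2,2/3,3/4,4/5,5/6,6/7,7/8,8/9,9/10,10/11,11/12,12/13,13/14,14/15,15/0,0/16,4/17,8/18,12/19}
      \draw (v\n)--(v\m);
    \foreach \n/\m in {16/20,20/18,17/21,21/19}
      \draw[double,double distance=1.5pt] (v\n)--(v\m);
    \draw[line width=2.5pt] (v20)--(v21);
  \end{tikzpicture}
  \caption{The square diagram. Roots joined by a single, double or
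    thick edge have product $1$, $2$ or $4$.}
  \label{fig:square}
\end{figure}

If $e\notin2T^*$ then $T\simeq U\oplus\oT$ with $e\in U$, and
$\oT\simeq U(2)\oplus E_8^2$. The simple roots
$\alpha_0,\dots,\alpha_{21}$ form the \emph{square diagram} of
Figure~\ref{fig:square}, and they generate $\oT$. The irrelevant roots
are $\alpha_{16},\dots,\alpha_{21}$. Pairing with the simple roots
verifies the relations
\begin{align}
  \delta_1&:=\alpha_{16}+\alpha_{20}+\alpha_{18}
    =\alpha_1+2\alpha_2+3\alpha_3+4\alpha_4+3\alpha_5+2\alpha_6
     +\alpha_7+2\alpha_{17},\label{eq:delta1}\\
  \delta_2&:=\tfrac12(\alpha_{20}+\alpha_{21})
    =\alpha_0+\alpha_1+\dots+\alpha_{15}.\label{eq:delta2}
\end{align}
In particular the white simple roots already generate $\oT$.

Let $\fF_\ram$ be the generalized Coxeter semifan for these choices of
irrelevant roots. Let $\ofhyp$ be the closure, in the moduli space of
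stable pairs, of the locus of pairs $(X,\epsilon R)$ where $X$ is a
double cover of $\bP^1\times\bP^1$ branched in a smooth $(4,4)$-curve
and $R$ is the ramification curve.

\begin{theorem}[{Alexeev--Engel \cite[Secs.~2, 9]{AE22}}]\label{thm:k3}
  For $0<\epsilon\ll1$, the period map identifies the normalization of
  $\ofhyp$ with the semitoroidal compactification $\ofhyp^\ram$ of
  $\fhyp$ for $\fF_\ram$. The surfaces parameterized by $\ofhyp$ are
  Gorenstein with trivial dualizing sheaf.
\end{theorem}

\subsection{The cusps of $\fen$}
\label{sec:types}

The discriminant group $A=N^*/N$ is a quadratic space over
$\mathbb F_2$. It splits as $A'\oplus A''$, where $A'$ is the
hyperbolic plane coming from $U(2)$, and $A''\simeq E_8/2E_8$ is a sum
of four hyperbolic planes. Since $A'$ is the image of $T^*\cap N_\bQ$,
the group $\Gamma$ preserves this splitting by \eqref{eq:extend}.

\begin{definition}
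  Let $e=(u,u',x,x)\in N$ be primitive isotropic. It has \emph{type}
  $1$ if $e/2\notin N^*$, that is, if $u\notin2U$. Otherwise $e/2$
  gives a nonzero isotropic vector $(a',a'')\in A$, with
  $a''=x\bmod 2E_8$. Then $e$ has
  \begin{itemize}
  \item type $2$ if $a''=0$, or equivalently $e\in2T^*$;
  \item type $3$ if $a'$ and $a''$ are not isotropic;
  \item type $4$ if $a'$ and $a''$ are nonzero and isotropic;
  \item type $5$ if $a'=0$, or equivalently $e\in(1+I)T$.
  \end{itemize}
  The \emph{label} of a primitive isotropic plane is the set of types
  of its primitive vectors. We write $55$ for the label $\{5\}$.
\end{definition}

\begin{lemma}\label{lem:cusps}
  The $0$-cusps of $\fen$ correspond bijectively to the five types,
  and the $1$-cusps to the labels $12$, $13$, $14$, $15$, $245$, $34$,
  $35$, $45$, $55$.
\end{lemma}
\begin{proof}
  Types and labels are $\Gamma$-invariant, and by \cite{Ste91} there
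  are exactly five $0$-cusps and nine $1$-cusps. So it suffices to
  realize the nine labels.

  A plane $\Pi$ gives a totally isotropic subspace
  $\Pi_A=(\frac12\Pi\cap N^*)/\Pi$ of $A$. Let $g_1,g_2$ be the
  standard basis of $U$, let $g'\in U(2)$ be primitive isotropic, and
  let $x\in E_8$ have $x^2=-4$. The planes $\langle g',g_1\rangle$ and
  $\langle g',(2g_1+2g_2,0,x,x)\rangle$ have $\dim\Pi_A=1$ and $2$.
  The map $O(N)\to O(A)$ is onto \cite[3.6.3]{Nik79}. So by Witt's
  theorem every totally isotropic line or plane in $A$ is some
  $\Pi_A$.

  The lines give the labels $12,13,14,15$. Let $(a,a^*)$ be a
  hyperbolic pair in $A'$, and $(b,b^*)$, $(c,c^*)$ orthogonal
  hyperbolic pairs in $A''$. The planes
  \[
    \langle a,b\rangle,\quad \langle a+b,\,a^*+b^*\rangle,\quad
    \langle a+a^*+b+b^*,\,c\rangle,\quad \langle a+b,\,c\rangle,\quad
    \langle b,c\rangle
  \]
  give the labels $245$, $34$, $35$, $45$, $55$.
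\end{proof}

\subsection{The involution at a $0$-cusp}
\label{sec:involutions}

Fix a primitive isotropic $e=(u,u',x,x)\in N$. Then $I$ induces an
involution $J$ of $\oT$, with fixed lattice $\oN=(e^\perp\cap N)/e$.
The lattice $M$ embeds in $\oT$ and spans the $(-1)$-eigenspace. Put
\[
  Q=(1-J)\oT\subset M,\qquad d=\det Q(\tfrac12)=[M:Q]^2.
\]
We use the standard description of $E_8/2E_8$ \cite{CS99}. A
nonisotropic class contains exactly one pair $\pm y$ with $y^2=-2$. A
nonzero isotropic class contains exactly eight pairs $\pm y$ with
$y^2=-4$, and these pairs are mutually orthogonal.

\begin{lemma}\label{lem:mod2}
  \leavevmode
  \begin{enumerate}
  \item The number $(\alpha-J\alpha)^2$ is divisible by $4$ for a white
    root $\alpha$, and by $16$ for a black one.
  \item One has $d=1$ in types $1,2$ and $d=4$ in types $3,4,5$.
  \item The roots with $J\alpha=-\alpha$ form one black pair
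    $\pm\alpha$ in type $3$, and eight mutually orthogonal white pairs
    in type $5$. In types $1,2,4$ there are none.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) We have $\alpha-J\alpha\in M\simeq E_8(2)$. If $\alpha$ is black
  then $T\simeq U\oplus\oT$, so $\alpha$ lifts to $2T^*$ and
  $\alpha-J\alpha\in2M$.

  (2) Write $t\in T$ as $n+(0,0,y,0)$ with $n\in N$. Then $(1-I)t=[y]$
  and $t\cdot e=n\cdot e+x\cdot y$. Hence
  $Q=\{[y]\mid x\cdot y\in e\cdot N\}$. The group $e\cdot N$ is $\bZ$
  in type $1$ and $2\bZ$ otherwise. So $Q=M$ in types $1,2$. In types
  $3,4,5$ we have $x\notin2E_8$, and
  $Q=\{[y]\mid x\cdot y\text{ is even}\}$ has index $2$.

  (3) A vector $\alpha\in\oT$ with $J\alpha=-\alpha$ has a lift $t$
  with $t+It\in\{0,e\}$.

  In the first case $\alpha=[y]$. Its products with $\oT$ are the
  numbers $y\cdot y'$ with $[y']\in Q$. It is a root exactly when
  $y^2=-2$ and all these numbers are even. By the proof of (2), the
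  last condition says that $Q\ne M$ and $y\equiv x\bmod2E_8$. This
  gives one black pair in type $3$, and nothing in the other types.

  In the second case $t=\frac12(e+[y])$. Such a vector lies in $T$
  exactly when $e$ has type $5$ and $y\equiv x\bmod 2E_8$. Then
  $\alpha=\frac12[y]$ has odd product with some vector of $M$, so it is
  not a black root. It is a white root exactly when $y^2=-4$.
\end{proof}

Choose $v\in\cC\cap\oN_\bR$ so general that every root orthogonal to
$v$ is orthogonal to $\oN$. Let $\ch$ be a chamber of $W$ containing
$v$, and $\Theta$ the set of its simple roots orthogonal to $v$. It is
a basis of the root system in Lemma~\ref{lem:mod2}(3), so it contains
one root from each pair. Put
\[
  s=J\prod_{\theta\in\Theta}w_\theta.
\]
Then $s^2=1$, and the $(-1)$-eigenspace of $s$ is negative definite of
dimension $8-|\Theta|$. Near $v$ the chamber $\ch$ is cut out by
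$\Theta$, and $s$ fixes $v$ and each $\theta\in\Theta$. So $s$
preserves $\ch$, that is, $s$ is a symmetry of the Coxeter diagram.

\begin{table}[htbp]
  \centering\small
  \renewcommand{\arraystretch}{1.35}
  \setlength{\tabcolsep}{4pt}
  \begin{tabular}{c|c|c|l|c|c}
    $k$ & $s(i)$ & $\Theta$ & folded diagram & white & irrelevant\\
    \hline
    1 & $i+8$ & $\emptyset$ & $0\sg1\sg\cdots\sg7\sg0$
      & none & $16,17,20,21$\\
      &&& $0\sg16\tk20\tk21\tk17\sg4$ &&\\
    \hline
    2 & $20-i$ & $\emptyset$ & $2\sg3\sg\cdots\sg9\db10,\quad 1\sg4$
      & $10$ & $1$\\
    \hline
    3 & $-i$ & $20$ & $0\db1\sg2\sg\cdots\sg7\db8$
      & $0,8$ & $16,17,18$\\
      &&& $0\db16\tk18\db8,\quad 4\sg17$ &&\\
    \hline
    4 & $4-i$ & $\emptyset$ & $2\db3\sg4\sg\cdots\sg9\db10$
      & $2,10$ & $17,18$\\
      &&& $4\sg17,\quad 8\sg18$ &&\\
    \hline
    5 & $i$ & $1,3,\dots,15$ & $0\sg2\sg\cdots\sg14\sg0,\quad 20\tk21$
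      & $16,\dots,19$ & $16,\dots,21$\\
      &&& $0\db16\db20\db18\db8$ &&\\
      &&& $4\db17\db21\db19\db12$ &&
  \end{tabular}
  \medskip
  \caption{The involution $J=s\prod_{\theta\in\Theta}w_\theta$ and the
    folded diagram at the $0$-cusp $k$. For $k\ne2$ the symmetry $s$ is
    given on the boundary of the square, $i\in\bZ/16$. Vertex $i$ of a
    folded diagram is the root $\beta_i$ of
    Section~\ref{sec:folding}. It has square $-2$ if listed as white,
    and $-4$ otherwise.}
  \label{tab:folded}
\end{table}

\begin{proposition}\label{prop:involutions}
  If $e$ has type $k$ then, up to a symmetry of the diagram,
  $(s,\Theta)$ is as in row $k$ of Table~\ref{tab:folded}.
\end{proposition}
\begin{proof}
  In type $2$ we have $\Theta=\emptyset$, and the diagram has only one
  nontrivial symmetry. In the other types the diagram is the square.
  Its symmetry group has three classes of involutions: the half-turn,
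  the axial reflection and the diagonal reflection.

  The lattice $(1-s)\oT$ is spanned by the vectors
  $\gamma_i=\alpha_i-s\alpha_i$ with $i\le19$. If a set $B$ of white
  vertices is disjoint from $sB$ and not joined to it, then the
  $\gamma_i$, $i\in B$, have twice the Gram matrix of $B$. Since
  $(1-s)\oT$ is definite, we get:
  \[
    \renewcommand{\arraystretch}{1.25}
    \begin{array}{l|c|c|c|l}
      & s(i) & B & \text{type of }B & (1-s)\oT\\ \hline
      \text{half-turn} & i+8 & 14,15,0,\dots,4,16 & E_8 & \supset E_8(2)\\
      \text{axial} & 4-i & 3,\dots,9,17,18 & \widetilde D_8 & \simeq D_8(2)\\
      \text{diagonal} & -i & 1,\dots,7,17 & \widetilde E_7 & \simeq E_7(2)
    \end{array}
  \]
  In the last two rows $B\cup sB$ contains every white vertex moved
  by~$s$.

  \smallskip
  \emph{Types $1$ and $4$.} Here $J=s$, and $Q=(1-s)\oT$ has rank $8$.
  The half-turn gives $d=1$ and the axial reflection gives $d=4$. Now
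  apply Lemma~\ref{lem:mod2}(2).

  \smallskip
  \emph{Type $3$.} Here $(1-s)\oT$ has rank $7$, so we may take
  $s(i)=-i$. The set $\Theta$ is $\{\alpha_{20}\}$ or
  $\{\alpha_{21}\}$. In the second case $Q$ is spanned by
  $\gamma_1,\dots,\gamma_7$ and $\gamma_{17}\pm\alpha_{21}$. The first
  seven vectors span $A_7(2)$, which has index $2$ in $E_7(2)$. So $Q$
  has index $2$ in $E_7(2)\oplus\bZ\alpha_{21}=(E_7\oplus A_1)(2)$.
  This gives $d=16$, a contradiction.

  \smallskip
  \emph{Type $5$.} Here $s=1$, the set $\Theta$ consists of eight
  pairwise unjoined white vertices, and
  $(J-1)t=\sum_{\theta}(t\cdot\theta)\theta$. If a vertex
  $\alpha\notin\Theta$ has $n$ neighbors in $\Theta$, then
  $(\alpha-J\alpha)^2$ is $-2n$ for white $\alpha$ and $-8n$ for black
  $\alpha$. So $n$ is even by Lemma~\ref{lem:mod2}(1). We apply this
  to the vertices in turn.
  \begin{itemize}
  \item At $16,\dots,19$: no corner of the square is in $\Theta$.
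  \item At $1,3,\dots,15$: no midpoint of a side is in $\Theta$.
  \item At the midpoints: each side has both or neither of its odd
    vertices in $\Theta$. Call the side \emph{marked} if it has both.
  \item At the corners: the inner neighbor of a corner is in $\Theta$
    if and only if exactly one side through that corner is marked.
  \item At $20$: the number of marked sides is even.
  \end{itemize}
  No marked sides, or two adjacent ones, would give $|\Theta|=0$ or
  $6$. For two opposite ones, $\Theta$ is up to symmetry
  $\{16,1,3,17\}\cup\{18,9,11,19\}$. Every simple root has even product
  with the sum of either quadruple. Then
  $Q\subset(D_4\oplus D_4)(2)$ and $d\ge16$, a contradiction. So all
  four sides are marked.
\end{proof}

These are the involutions attached to Sterk's cusps $1,\dots,5$ in
\cite[Sec.~3]{AEGS}, so our numbering of the cusps is the usual one.

\subsection{Folding}
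\label{sec:folding}

Put $\beta_i=\alpha_i$ if $J\alpha_i=\alpha_i$, and
$\beta_i=\alpha_i+J\alpha_i$ otherwise. Call $\beta_i$ irrelevant if
$\alpha_i$ is. The distinct $\beta_i$ with $\beta_i^2<0$ form the
\emph{folded diagram}. It is read off from Section~\ref{sec:k3} and
recorded in Table~\ref{tab:folded}. The reflections in $\Theta$
contribute to it only through
\begin{alignat*}{2}
  \beta_i&=2\alpha_i+\alpha_{20}
    &\qquad&(k=3,\ i=16,18),\\
  \beta_i&=\alpha_{i-1}+2\alpha_i+\alpha_{i+1}
    &&(k=5,\ i\in\bZ/16\text{ even}).
\end{alignat*}
The nonzero $\beta_i$ that are left out occur for $k=3,4$ and are
multiples of the isotropic vector $\delta_2$.

\begin{proposition}\label{prop:folding}
  At the $0$-cusp $k$, the Coxeter fan of $W$ restricts on $\oN_\bR$ to
  the Coxeter fan $\fF^k_\cox$ of the folded diagram, and $\fF_\ram$
  restricts to its generalized Coxeter semifan $\fF^k$.
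\end{proposition}
\begin{proof}
  The cone $\ch^J=\ch\cap\oN_\bR$ is rational polyhedral and contains a
  neighborhood of $v$ in $\oN_\bR$. It is cut out of $\cC^+$ by the
  inequalities $\beta_i\cdot t\ge0$. Those with $\beta_i^2\ge0$ are
  vacuous, since $\beta_i=0$ or $\beta_i\cdot v>0$. The other $\beta_i$
  form a Coxeter diagram. So $\ch^J$ is a fundamental chamber for the
  group $W^J$ generated by their reflections \cite{Vin75}.

  Suppose that $\beta_i^2<0$ and $J\alpha_i\ne\alpha_i$. Both terms on
  the left of
  \[
    \beta_i^2+(\alpha_i-J\alpha_i)^2=4\alpha_i^2
  \]
  are negative. By Lemma~\ref{lem:mod2}(1), $\alpha_i$ is white and
  both terms equal $-4$. Thus $\alpha_i\cdot J\alpha_i=0$. Hence each
  generator $w_{\beta_i}$ of $W^J$ is the restriction of
  $w_{\alpha_i}$ or of $w_{\alpha_i}w_{J\alpha_i}$. These lie in $W$,
  so $W^J$ preserves both restricted decompositions. This proves the
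  first claim.

  For the second claim it remains to show that
  $\ch_\gen\cap\oN_\bR=W^J_\irr\ch^J$. The symmetry $s$ permutes the
  irrelevant roots, and each $\theta\in\Theta$ is either irrelevant or
  orthogonal to all irrelevant roots. So $J$ normalizes $W_\irr$. The
  above lifts of the generators of $W^J_\irr$ therefore lie in
  $W_\irr$, and $W^J_\irr$ preserves $\ch_\gen\cap\oN_\bR$. This gives
  the inclusion $\supset$. Conversely, let $t\in\ch_\gen\cap\oN_\bR$.
  After moving $t$ by $W^J_\irr$ we may assume that
  $\beta_i\cdot t\ge0$ for the irrelevant $\beta_i$. The same holds for
  the relevant ones by \eqref{eq:relevant}. So $t\in\ch^J$.
\end{proof}

\section{Canonical covers of stable limits}
\label{sec:covers}

A morphism $C^*\to\cH$ from a punctured curve gives a family of K3
pairs $(X,\epsilon R)$ and a family of Enriques pairs
$(Z,\epsilon R_Z)$. After a finite base change, let
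$(\cX,\epsilon\cR)\to C$ be the stable extension of the first family.

\begin{proposition}\label{prop:cover}
  \leavevmode
  \begin{enumerate}
  \item The stable limit $(Z_0,\epsilon R_{Z_0})$ of the Enriques pairs
    is the quotient of $(X_0,\epsilon R_0)$ by an involution.
  \item The pair $(Z_0,R_{Z_0})$ determines $(X_0,R_0)$ up to
    isomorphism. Namely, $X_0=\Spec(\cO_{Z_0}\oplus\omega_{Z_0})$, and
    $R_0$ is the pullback of $R_{Z_0}$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  (1) As observed in \cite{AEGS}, $\iota$ extends to $(\cX,\cR)$ by the
  uniqueness of stable extensions. Let $\psi\colon\cX\to\cZ$ be the
  quotient and $\cR_\cZ=\psi(\cR)$. On the open set where $\cX\to C$ is
  smooth, the fixed locus of $\iota$ is smooth over $C$. It is empty
  over $C^*$, hence empty. Since $X_0$ is reduced, it follows that
  $\psi$ is \'etale in codimension one. Therefore
  \[
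    K_\cX+X_0+\epsilon\cR=\psi^*(K_\cZ+Z_0+\epsilon\cR_\cZ).
  \]
  Ampleness and log canonicity \cite[5.20]{KM98} descend along $\psi$,
  so $(\cZ,\epsilon\cR_\cZ)$ is the stable extension of the Enriques
  family. Taking invariants is exact, so $Z_0=X_0/\iota$.

  (2) All fibers of $\cX$ have trivial dualizing sheaf by
  Theorem~\ref{thm:k3}. So after shrinking $C$ the sheaf $\omega_\cX$
  has a generator $\Omega$. We have $\iota^*\Omega=-\Omega$, because
  this holds over $C^*$. Let $\psi_*\cO_\cX=\cO_\cZ\oplus\cA$ be the
  eigenspace decomposition. As $\psi$ is \'etale in codimension one,
  \[
    \omega_\cZ=(\psi_*\omega_\cX)^\iota=\cA\cdot\Omega.
  \]

  Let $\Sigma$ be the finite set of non-Gorenstein points of the stable
  surface $Z_0$. Since $Z_0$ is a Cartier divisor, $\cZ\setminus\Sigma$
  is Gorenstein. Over $\cZ\setminus\Sigma$ the map
  $\psi^*\omega_\cZ\to\omega_\cX$ is a map of line bundles and an
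  isomorphism in codimension one, hence an isomorphism. This says that
  a local generator of $\cA$ is a unit on $\cX$. So the multiplication
  $\cA^{\otimes2}\to\cO_\cZ$ is an isomorphism away from $\Sigma$.

  Now restrict to $Z_0^\circ=Z_0\setminus\Sigma$. By adjunction, the
  algebra $\psi_*\cO_{X_0}$ is there equal to
  $\cO\oplus\omega_{Z_0^\circ}$, with the multiplication given by an
  isomorphism $\omega_{Z_0^\circ}^{\otimes2}\to\cO$. The surface $Z_0$
  is projective, connected, reduced and $S_2$, so
  $H^0(\cO_{Z_0^\circ})=\bC$. Any two such isomorphisms thus differ by
  a nonzero scalar, which is a square, and they define isomorphic
  algebras. Finally $X_0$ is $S_2$, so $\psi_*\cO_{X_0}$ is the
  pushforward of its restriction to $Z_0^\circ$. The divisor $R_0$ is
  the closure of the pullback of $R_{Z_0}|_{Z_0^\circ}$.
\end{proof}

\section{Semitoroidal and KSBA compactifications}
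\label{sec:ksba}

\subsection{The restricted semifan}
\label{sec:restriction}

Let $\fF$ be the restriction of $\fF_\ram$ to $N$. It is
$\Gamma$-equivariant by \eqref{eq:extend}, and so is the restricted
Coxeter fan. By Proposition~\ref{prop:folding} these two collections
are $\{\fF^k\}$ and $\{\fF^k_\cox\}$. The next lemma is used without a
separate proof in \cite{AEGS}. For semifans defined by hyperplane
arrangements, compare \cite[Thm.~A.10]{YZ20}.

\begin{lemma}\label{lem:finite}
  The collection $\fF$ is a semifan, and there is a morphism
  $c\colon\ofen^\cox\to\ofen^\fF$ extending the identity. The map $j$
  extends to a finite morphism
  $\bar\jmath\colon\ofen^\fF\to\ofhyp^\ram$.
\end{lemma}
\begin{proof}
  For a cone $\tau$ of $\fF$, let $\sigma$ be the smallest cone of
  $\fF_\ram$ containing it. Then $\tau=\sigma\cap\oN_\bR$, and we claim
  that
  \begin{equation}\label{eq:support}
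    V_\tau=V_\sigma\cap N_\bC.
  \end{equation}
  If $\tau$ meets $\cC$, this holds because $\oN_\bR$ meets the
  relative interior of $\sigma$. For a plane $\Pi\subset N$, the tiles
  in \eqref{eq:affine} for $N$ are the nonempty intersections of the
  tiles for $T$ with an affine subspace. So $H_\Pi$ for $N$ is the
  intersection of $H_\Pi$ for $T$ with the direction of that subspace.
  This proves \eqref{eq:support}. It also shows that $H_\Pi$ does not
  depend on $e$. Thus $\fF$ is a semifan, and $c$ exists by (S2).

  By \eqref{eq:support}, the inclusion $N\subset T$ induces an
  injection $\coprod_\tau\bD_\tau\to\coprod_\sigma\bD_\sigma$. By
  \eqref{eq:extend} and (S1) it descends to a map of sets
  $\bar\jmath$. The fibers of $\bar\jmath$ are countable because $O(T)$
  is. By (S2) and (S3), $\bar\jmath\circ c$ is the composite morphism
  \[
    \ofen^\cox\to\ofhyp^\cox\to\ofhyp^\ram.
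  \]
  Since $c$ is proper and bimeromorphic with a normal target,
  $\bar\jmath$ is a morphism. Its fibers are countable compact analytic
  sets, hence finite.
\end{proof}

\subsection{The toroidal cusps}
\label{sec:toroidal}

\begin{lemma}\label{lem:toroidal}
  The compactification $\ofen^\fF$ fails to be toroidal exactly over
  the $0$-cusps $1,3,5$ and the $1$-cusps $13$, $15$, $55$.
\end{lemma}
\begin{proof}
  For $k=2,4$ the group $W^J_\irr$ is finite, so $\fF^k$ is a fan. This
  settles these two cusps and the $1$-cusps adjacent to them. By
  Lemma~\ref{lem:cusps} the remaining $1$-cusps are $13$, $35$, $15$
  and $55$.

  Let $\delta\in\ch^J$ be primitive isotropic, with the corresponding
  plane $\Pi$. The chambers containing $\delta$ are the $w\ch^J$ with
  $w\in W^J$ and $w\delta=\delta$. They tile \eqref{eq:affine} by
  congruent polytopes, and the tile of $W^J_\irr\ch^J$ is the union of
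  those with $w\in W^J_\irr$. So $H_\Pi\ne0$ if and only if $\delta$
  has infinite stabilizer in $W^J_\irr$. This stabilizer is generated
  by the reflections in the irrelevant $\beta_i$ orthogonal to
  $\delta$. It is infinite if and only if $\delta$ is the null vector
  of a connected parabolic subdiagram made of irrelevant vertices.

  \smallskip
  \emph{Cusp $3$.} The only such subdiagram is $16\tk18$. Its null
  vector $\delta_1$ has product $1$ with $\alpha_0\in\oN$. So every
  $W^J$-translate of $\delta_1$ has an odd product with some vector of
  $\oN$, and lifts to a vector of type $1$. Hence $H_\Pi\ne0$ for the
  cusp $13$, and $H_\Pi=0$ for the cusp $35$.

  \smallskip
  \emph{Cusp $5$.} The subdiagram $20\tk21$ has the null vector
  $\delta_2$ of \eqref{eq:delta2}, whose product with
  $\alpha_{16}\in\oN$ is $1$. So $H_\Pi\ne0$ for the cusp $15$. The
  subdiagram $16\db20\db18$ has the primitive null vector $\delta_1$,
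  and by \eqref{eq:delta1}
  \[
    \delta_1=(1+J)(\alpha_2+2\alpha_4+\alpha_6+\alpha_{17}).
  \]
  Since also $e\in(1+I)T$, the corresponding plane lies in $(1+I)T$,
  and all its primitive vectors have type $5$. So $H_\Pi\ne0$ for the
  cusp $55$.

  \smallskip
  Finally, each of the $0$-cusps $1,3,5$ lies in the closure of $13$ or
  $15$, so the compactification is not toroidal over it.
\end{proof}

\subsection{The main theorem}
\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Part (2) is Lemma~\ref{lem:toroidal}, and $\ofen^\cox$ dominates
  $S:=\ofen^\fF$ by Lemma~\ref{lem:finite}. It remains to show that $S$
  is the normalization of $\ofen$.

  Lemma~\ref{lem:finite} and Theorem~\ref{thm:k3} give a finite
  morphism $\mu\colon S\to\ofhyp$. In particular $S$ is projective.
  Let $p\colon\cH\to S$ be the period map, and let
  $q\colon\cH\to\ofen$ classify the pairs $(Z,\epsilon R_Z)$. Then
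  $\mu\circ p$ classifies the pairs $(X,\epsilon R)$. By
  Sections~\ref{sec:horikawa} and~\ref{sec:periods}, the maps $p$ and
  $q$ are dominant and have the same fibers. So the closure
  \[
    P\subset S\times\ofen
  \]
  of the image of $(p,q)$ maps birationally onto both factors.

  Every point $(\xi,\zeta)\in P$ is the limit along some punctured
  curve $C^*\to\cH$. The stable limits of the K3 pairs and of the
  Enriques pairs along this curve are $\mu(\xi)$ and $\zeta$. By
  Proposition~\ref{prop:cover}(1), $\zeta$ is a quotient of the pair
  $\mu(\xi)$ by one of its finitely many involutions. So $P\to S$ has
  finite fibers. By Proposition~\ref{prop:cover}(2), $\zeta$ determines
  $\mu(\xi)$. Since $\mu$ is finite, $P\to\ofen$ has finite fibers too.

  Both projections are therefore finite and birational. As $S$ is
  normal, the first is an isomorphism, and the second is the
  normalization of $\ofen$.
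\end{proof}

\end{document}
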